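\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rupture estimates]{A Short Proof of the Rupture Estimates for a MEMS Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp H\"older estimate and the compactness
theorem of D\'avila, Wang and Wei for positive solutions of
$$\Delta u=u^{-p},\qquad p>1.$$
The estimate is reduced to the fact that a bounded convex function on the
line is constant, and compactness to a lower bound for $\Delta u^{1-\delta}$.
The same tools give their bound $n-2$ for the dimension of the rupture set.
\end{abstract}

\maketitle

\section{The setting and main results}

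We consider the equation
\begin{equation}\label{eq}
\Delta u=u^{-p}\quad\text{in }\Omega\subset\R^n,\qquad p>1,
\end{equation}
which describes the gap between a membrane and a ground plate in an
electrostatic MEMS device; see the books \cite{PB,EGG}. A point where the gap
closes is called a \emph{rupture}. The equation is invariant under
$u\mapsto r^{-\alpha}u(r\,\cdot)$, where
\[
\alpha=\frac2{p+1}\in(0,1).
\]

As in \cite{DWW}, positive solutions are classical, hence smooth. A
\emph{stationary solution} is a function $u\ge0$ with $u\in H^1_{loc}$ and
$u^{-p}\in L^1_{loc}$ which satisfies \eqref{eq} as a distribution, and for
which
\begin{equation}\label{stat}
\int\Big(\frac12|\nabla u|^2-\frac{u^{1-p}}{p-1}\Big)\operatorname{div}Y
-DY(\nabla u,\nabla u)=0\qquad\text{for all }Y\in C_0^\infty(\Omega,\R^n).
\end{equation}
Positive solutions are stationary, as one sees on multiplying \eqref{eq} by
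$Y\cdot\nabla u$.

Our purpose is to give a simpler proof of the following theorem of D\'avila,
Wang and Wei \cite[Theorem 1.1]{DWW}.

\begin{thm}\label{main}
Let $u_i$ be positive solutions of \eqref{eq} in $B_2$ with
$\sup_i\int_{B_2}u_i<\infty$. Then the sequence is bounded in
$C^{\alpha}(\overline{B_\rho})$ for every $\rho<2$. Moreover, there are a
subsequence and a function $u_\infty$ such that
\begin{itemize}
\item $u_i\to u_\infty$ uniformly in $B_\rho$ and strongly in $H^1(B_\rho)$,
and $u_i^{-p}\to u_\infty^{-p}$ in $L^1(B_\rho)$, for every $\rho<2$;
\item $u_i\to u_\infty$ in $C^k_{loc}(\{u_\infty>0\})$ for every $k$;
\item the limit is a stationary solution in $B_2$.
\end{itemize}
\end{thm}

The statement in \cite{DWW} has $\rho=1$ and assumes a bound on
$\int_{B_2}|\nabla u_i|^2+u_i^{1-p}+u_i^2$, which implies our hypothesis.
With little extra work we also recover \cite[Theorem 1.2]{DWW}.

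\begin{thm}\label{dim}
The rupture set $\{u=0\}$ of a stationary solution
$u\in C^\alpha_{loc}(\Omega)$ is closed in $\Omega$. It is empty if $n=1$ and
discrete if $n=2$, and its Hausdorff dimension is at most $n-2$ if $n\ge3$.
\end{thm}

These theorems are applied in \cite{DWW} to construct rupture solutions in
convex planar domains; we do not repeat that deduction. For earlier dimension
bounds see \cite{GW,DP}. Wang and Yi \cite{WY} carried the method of
\cite{DWW} over to the parabolic equation. Wang and Zhang \cite{WZ} reproved
Theorem~\ref{dim} by stratification, and went on to show that the rupture set
is rectifiable.

\medskip

The proof of Theorem~\ref{main} in \cite{DWW} blows up a H\"older quotient,
which leads to two cases. In the harder one it establishes strong $H^1$
convergence, deduces that the limit is stationary, and applies a Liouville
theorem of Noris, Tavares, Terracini and Verzini \cite{NTTV}, proved there by
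Almgren's frequency. Compactness then requires Morrey and nondegeneracy
estimates, a Hausdorff measure estimate for $\{u_\infty=0\}$, and a covering
argument.

We keep the use of a blow-up, and we keep the idea, from the Liouville theorem
of \cite{NTTV,DWW}, that the limit must be homogeneous about each of its
zeros. The other steps just listed are replaced by three observations.
\begin{itemize}
\item If one blows up $|\nabla u^{1/\alpha}|$, there is only one case.
\item For smooth solutions, $r^{1-n-2\alpha}\int_{\partial B_r(z)}u^2$ is
convex in $\log r$, up to an error which disappears in the blow-up. At a zero
$z$ of the limit this quantity is bounded, and that forces homogeneity.
Uniform convergence is enough for this argument.
\item The gradient bound gives $\Delta u^{1-\delta}\ge\frac14u^{-p-\delta}$
for a small $\delta>0$. The strong convergences then follow from Vitali's
theorem.
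\end{itemize}

The convexity identity is a rearrangement of the monotonicity formula of Guo
and Wei \cite{GW}, which is of the type found by Pacard \cite{P} and Weiss
\cite{W}. In \cite{DWW} that formula is used for Theorem~\ref{dim} only, and
the Lipschitz continuity of $u^{1/\alpha}$ appears as a corollary of the
H\"older estimate. Our way of selecting blow-up points is standard; compare
\cite{PQS,SZ}. For $n=2$ and $0<p<1$, a bound on $\int u^{-p-\delta}$ taken
from \cite{HLTWZ} is used to obtain compactness in \cite{LTZ}. The covering
argument that ends the proof of Theorem~\ref{dim} is the classical one, as in
\cite[Section 3.4]{S}. No result from these works is assumed below.

Section~\ref{tools} contains two elementary lemmas. Theorem~\ref{main} is
proved in Sections~\ref{holder} and~\ref{conv}, and Theorem~\ref{dim} in
Section~\ref{dimension}.

\section{Some tools}\label{tools}

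Let $S=\partial B_1$, with counting measure if $n=1$. Let $\ve>0$ and let $u$
be a positive solution of $\Delta u=\ve u^{-p}$ in $B_R(z)$. For $t<\log R$
and $|y|\le1$ put
\[
v(t,y)=e^{-\alpha t}u(z+e^ty),
\]
and define
\begin{equation}\label{HPQ}
H(t)=\int_Sv^2,\qquad P(t)=\ve\int_{B_1}v^{1-p},\qquad Q(t)=\int_Sv_t^2.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_S|v(b,\cdot)-v(a,\cdot)|^2\le(b-a)\int_a^bQ\,dt\qquad(a<b<\log R).
\end{equation}

\begin{lem}\label{convex}
With $\kappa=2\frac{p+1}{p-1}$ we have $H''=4Q+\kappa P'$. Equivalently,
\begin{equation}\label{key}
4\int\chi Q\,dt=\int(\chi''H+\kappa\chi'P)\,dt
\qquad\text{for all }\chi\in C_0^\infty(-\infty,\log R).
\end{equation}
\end{lem}

\begin{proof}
For each $t$ we have $\Delta v=\ve v^{-p}$ in $B_1$, and the normal derivative
on $S$ is $v_\nu=v_t+\alpha v$. Let $D(t)=\int_{B_1}|\nabla v|^2$. Green's
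formula gives
\begin{gather}
\tfrac12H'=\int_Svv_\nu-\alpha H=D+P-\alpha H,\label{first}\\
D'-\tfrac2{p-1}P'=2\int_{B_1}\big(\nabla v\cdot\nabla v_t+v_t\Delta v\big)
=2\int_Sv_\nu v_t=2Q+\alpha H'.\label{second}
\end{gather}
Differentiate \eqref{first} and use \eqref{second} to eliminate $D'$.
\end{proof}

A continuous function $U$ on $\R^n$ is called \emph{homogeneous about $z$} if
$U(z+\lambda y)=\lambda^\alpha U(z+y)$ for all $\lambda>0$ and $y\in\R^n$.
This means that $e^{-\alpha t}U(z+e^ty)$ does not depend on $t$ for $y\in S$.

\begin{lem}\label{cone}
If $U$ is homogeneous about every point of a nonempty set $E$, then $U$
vanishes on the affine hull $A$ of $E$ and is invariant under translations
parallel to $A$.
\end{lem}

\begin{proof}
We may assume that $0\in E$, so that $U(0)=0$. Let $z\in E$, $s>0$ and
$\lambda=1/(1+s)$. Using homogeneity first about $z$ and then about $0$, we get
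\[
U(x)=\lambda^{-\alpha}U\big(z+\lambda(x-z)\big)=U(x+sz)
\qquad\text{for all }x\in\R^n.
\]
The vectors $sz$ generate $A$ as an additive group, and both assertions follow.
\end{proof}

\section{The uniform H\"older continuity}\label{holder}

The H\"older bound comes from the following gradient estimate.

\begin{thm}\label{grad}
There is $C=C(n,p)$ such that, if $u$ is a positive solution of \eqref{eq} in
a neighborhood of $\overline{B_R(x)}$ and $w=u^{1/\alpha}$, then
\[
|\nabla w(x)|\le C\Big(1+\frac1R\sup_{B_R(x)}w\Big).
\]
\end{thm}

\begin{proof}
By scaling we may take $B_R(x)=B_1$. Suppose that there are solutions
$u_i=w_i^\alpha$ with $|\nabla w_i(0)|\ge i(1+\sup_{B_1}w_i)$.

\medskip
\noindent{\bf Step 1. The blow-up.}
Let $x_i$ maximize $(1-|x|)|\nabla w_i(x)|$ over $\overline{B_1}$, and put
\[
d_i=1-|x_i|,\qquad L_i=|\nabla w_i(x_i)|,\qquad r_i=w_i(x_i)/L_i.
\]
Since $d_iL_i\ge i(1+w_i(x_i))$, we have $L_i\ge i$ and $r_i\le d_i/i$. By
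maximality, $|\nabla w_i|\le2L_i$ in $B_{d_i/2}(x_i)$. Hence the functions
$U_i(y)=u_i(x_i+r_iy)/u_i(x_i)$ satisfy $U_i(0)=1$, $|\nabla U_i(0)|=\alpha$,
and
\[
|\nabla U_i^{1/\alpha}|\le2,\qquad\Delta U_i=\ve_iU_i^{-p}
\qquad\text{in }B_{i/2},
\]
where $\ve_i=r_i^2/w_i(x_i)^2=L_i^{-2}\to0$.

Along a subsequence, $U_i\to U\ge0$ locally uniformly in $\R^n$, and
$U^{1/\alpha}$ is $2$-Lipschitz. On compact subsets of $\{U>0\}$ we have
$\Delta U_i\to0$ uniformly. Thus $U$ is harmonic in $\{U>0\}$, and by the
interior gradient estimate for Poisson's equation the convergence there is in
$C^1_{loc}$. In particular $U(0)=1$ and $|\nabla U(0)|=\alpha$. Positive
harmonic functions on $\R^n$ are constant, so $Z=\{U=0\}$ is not empty.

We also have
\begin{equation}\label{pot}
\ve_iU_i^{1-p}\to0\quad\text{in }L^1_{loc}(\R^n).
\end{equation}
Indeed, $\ve_iU_i^{1-p}$ is at most $\ve_i^{1/p}$ where $U_i\ge\ve_i^{1/p}$,
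and at most $\ve_i^{1/p}\Delta U_i$ elsewhere. The positive functions
$\Delta U_i$ are bounded in $L^1_{loc}$, because
$\int\eta\Delta U_i=\int U_i\Delta\eta$ for every cutoff $\eta$ and large $i$.

\medskip
\noindent{\bf Step 2. $U$ is homogeneous about every $z\in Z$.}
Define $v_i,H_i,P_i$ from $U_i$, and $v,H$ from $U$, as in
Section~\ref{tools}, all with center $z$. Locally uniformly in $t\in\R$ we
have $v_i\to v$, $H_i\to H$ and, by \eqref{pot}, $P_i\to0$. Since
$U(x)\le(2|x-z|)^\alpha$, the function $H$ is bounded on the whole line.

Fix a nonnegative $\chi\in C_0^\infty(\R)$ which equals $1$ on $[-1,1]$, and
let $-T<a<b<T$. Apply \eqref{CS} and \eqref{key} to $U_i$, with the test
function $\chi(t/T)$, and let $i\to\infty$. This gives
\[
\frac4{b-a}\int_S|v(b,\cdot)-v(a,\cdot)|^2
\le\frac1{T^2}\int\chi''(t/T)H(t)\,dt
\le\frac{\|\chi''\|_{L^1}\sup H}{T}.
\]
Letting $T\to\infty$, we find $v(a,\cdot)=v(b,\cdot)$ on $S$, as required.

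\medskip
\noindent{\bf Step 3. The contradiction.}
By Lemma~\ref{cone}, $Z$ is an affine subspace and $U$ is invariant along it.
Its codimension $m$ is at least $1$, since $U\not\equiv0$. After a rigid
motion, $U$ is therefore a function on $\R^m$ which is homogeneous about the
origin, and is positive and harmonic away from the origin. Its average over
the orthogonal group $O(m)$ equals $c|x|^\alpha$ with $c>0$, and is still
harmonic in $\R^m\setminus\{0\}$. But
\[
\Delta|x|^\alpha=\alpha(\alpha+m-2)|x|^{\alpha-2}\ne0,
\]
because $\alpha$ is not an integer.
\end{proof}

Now let $u_i$ be as in Theorem~\ref{main}. These functions are positive and
subharmonic, so the mean value inequality bounds them uniformly on compact
subsets of $B_2$. By Theorem~\ref{grad}, for every $\rho<2$ there is $K\ge1$,
independent of $i$, such that
\begin{equation}\label{K}
u_i\le K,\qquad|\nabla u_i^{1/\alpha}|\le K,\qquad
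|\nabla u_i|^2\le K^2u_i^{1-p}\qquad\text{in }\overline{B_\rho}.
\end{equation}
Here the third inequality follows from the second by the chain rule. Since
$|a^\alpha-b^\alpha|\le|a-b|^\alpha$ for $a,b\ge0$, the second inequality also
gives $|u_i(x)-u_i(y)|\le K^\alpha|x-y|^\alpha$ in $\overline{B_\rho}$. This
proves the first assertion of Theorem~\ref{main}.

\section{The convergence}\label{conv}

We continue with the sequence $u_i$ of Theorem~\ref{main}.

\begin{lem}\label{higher}
For every $\rho<2$ there is $\delta>0$ such that
$\sup_i\int_{B_\rho}u_i^{-p-\delta}<\infty$.
\end{lem}

\begin{proof}
Fix $\rho'\in(\rho,2)$, take $K$ from \eqref{K} for the ball $B_{\rho'}$, and
let $\delta=1/(2K^2)\le1/2$. In $B_{\rho'}$,
\[
\Delta u_i^{1-\delta}
=(1-\delta)\,u_i^{-p-\delta}\big(1-\delta u_i^{p-1}|\nabla u_i|^2\big)
\ge\tfrac14u_i^{-p-\delta}.
\]
If $0\le\eta\in C_0^\infty(B_{\rho'})$ equals $1$ on $B_\rho$, it follows that
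$\int_{B_\rho}u_i^{-p-\delta}\le4\int u_i^{1-\delta}\Delta\eta
\le4K\|\Delta\eta\|_{L^1}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly in
$B_2$ to some $u_\infty\ge0$. On a compact subset of $\{u_\infty>0\}$ the
$u_i$ are bounded away from $0$, so interior elliptic estimates give
convergence in $C^k_{loc}(\{u_\infty>0\})$ for every $k$. By
Lemma~\ref{higher} and Fatou's lemma, $u_\infty>0$ almost everywhere. Hence
$u_i^{-p}$, $u_i^{1-p}$ and $\nabla u_i$ converge almost everywhere.

Fix $\rho<2$. By \eqref{K},
\[
|\nabla u_i|^2\le K^2u_i^{1-p}\le K^3u_i^{-p}\qquad\text{in }B_\rho.
\]
By Lemma~\ref{higher}, all three sequences are bounded in
$L^{1+\delta/p}(B_\rho)$, and so they are uniformly integrable. Vitali's
theorem shows that $u_i^{-p}\to u_\infty^{-p}$ and
$u_i^{1-p}\to u_\infty^{1-p}$ in $L^1(B_\rho)$, and that $\nabla u_i$
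converges in $L^2(B_\rho)$. Thus $u_i\to u_\infty$ in $H^1(B_\rho)$. Every
term of \eqref{eq} and \eqref{stat} now passes to the limit, and $u_\infty$ is
a stationary solution.
\end{proof}

\begin{rmk}
It is noted in \cite{DWW} that the convergence statements hold for any
sequence of stationary solutions bounded in $C^\alpha_{loc}(B_2)$. The
argument above covers this case too. Let $u$ belong to such a sequence, and let
$x\in B_{\rho'}$ with $u(x)>0$. For $r=c\,u(x)^{1/\alpha}$, with a small
uniform $c$, we have $u(x)/2\le u\le2u(x)$ in $B_r(x)$. Hence
\[
|\nabla u(x)|\le C\big(u(x)/r+ru(x)^{-p}\big)\le Ku(x)^{(1-p)/2}.
\]
For $\sigma>0$, testing \eqref{eq} with $\eta(u+\sigma)^{-\delta}$ gives
\[
\int\frac{\eta\,u^{-p}}{(u+\sigma)^{\delta}}
=\delta\int\frac{\eta\,|\nabla u|^2}{(u+\sigma)^{1+\delta}}
+\frac1{1-\delta}\int(u+\sigma)^{1-\delta}\Delta\eta.
\]
With $\delta=1/(2K^2)$, the first term on the right is at most half of the
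left side. Letting $\sigma\to0$ yields Lemma~\ref{higher}, and the rest is
unchanged.
\end{rmk}

\section{The dimension estimate for stationary solutions}\label{dimension}

We turn to Theorem~\ref{dim}. The rupture set is closed because $u$ is
continuous. The other assertions are local and scale invariant, so we may
assume that $\overline{B_4}\subset\Omega$ and consider only
$Z=\{u=0\}\cap B_1$. For $z\in Z$ we use the notation of Section~\ref{tools},
with $\ve=1$ and $R=3$. Inequality \eqref{CS} still holds, because $u$ is
continuous and belongs to $H^1(B_4)$. Put
\[
\omega(z,r)=\int_{-\infty}^{\log r}Q\,dt,\qquad
u_{z,r}(y)=r^{-\alpha}u(z+ry)\qquad(0<r\le1).
\]
The functions $u_{z,r}$ solve \eqref{eq} in $B_{3/r}$, vanish at $0$, and have
uniformly bounded $C^\alpha$ seminorms. Testing the equation with a cutoff
supported in $B_{2\ell}$ therefore gives
\begin{equation}\label{mass}
\int_{B_\ell}u_{z,r}^{-p}\le C(\ell)\qquad\text{if }\ell r\le1,
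\end{equation}
with $C(\ell)$ independent of $z$ and $r$.

\begin{lem}\label{omega}
For every $z\in Z$, $\omega(z,r)\to0$ as $r\to0$.
\end{lem}

\begin{proof}
We first check that \eqref{key} remains true. By polar coordinates, $H$, $D$
and $P$ are locally absolutely continuous and $Q$ is locally integrable. Test
\eqref{eq} with $\varphi u$ and \eqref{stat} with $Y=\varphi(x)(x-z)$, where
$\varphi$ is a radial cutoff tending to the indicator function of
$B_{e^t}(z)$. Write
\[
g=|\nabla v|^2-\tfrac2{p-1}v^{1-p},\qquad G=\int_{B_1}g=D-\tfrac2{p-1}P.
\]
For almost every $t$ we obtain the Green and Pohozaev identities
\[
\int_Svv_\nu=D+P,\qquad\int_Sg=2\int_Sv_\nu^2+nG-2D.
\]
The first gives \eqref{first}. By scaling, and since $2-2\alpha=\alpha(p-1)$,
\[
G'=(2-2\alpha-n)G+\int_Sg=2\int_Sv_\nu^2-2\alpha(D+P)=2\int_Sv_\nu v_t.
\]
Thus $G'=2Q+\alpha H'$ as in \eqref{second}, and \eqref{key} follows as before.

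For $t\le0$, $H$ is bounded by the H\"older estimate, and $P$ is bounded by
\eqref{mass}, because $v^{1-p}\le1+v^{-p}$. In \eqref{key} take $\chi\ge0$
supported in $(-T-1,0)$ and equal to $1$ on $[-T,-1]$, with $\chi'$ and
$\chi''$ bounded independently of $T$. The right side stays bounded as
$T\to\infty$. Hence $\int_{-\infty}^{-1}Q\,dt<\infty$.
\end{proof}

\begin{lem}\label{limit}
Let $z_i\in Z$ and $r_i\to0$. Along a subsequence, $U_i=u_{z_i,r_i}$ converges
locally uniformly in $\R^n$ to a function $U$ with these properties.
\begin{itemize}
\item[(a)] $U$ does not vanish identically on any $(n-1)$-dimensional disc.
\item[(b)] Suppose that $y_i\to y$, that $x_i=z_i+r_iy_i\in Z$, and that
$\omega(x_i,\ell r_i)\to0$ for every $\ell>0$. Then $U$ is homogeneous about
$y$.
\end{itemize}
\end{lem}

\begin{proof}
The Arzel\`a--Ascoli theorem gives an $\alpha$-H\"older limit $U$, and
$U^{-p}\in L^1_{loc}$ by \eqref{mass} and Fatou's lemma. If $U$ vanished on an
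$(n-1)$-dimensional disc $\Gamma$, then
$U^{-p}\ge c\operatorname{dist}(\cdot,\Gamma)^{-\alpha p}$. This is not
locally integrable, since $\alpha p>1$, and (a) follows.

For (b), apply \eqref{CS} with center $x_i$ on the interval
$[a+\log r_i,\,b+\log r_i]$:
\[
\int_S\big|e^{-\alpha b}U_i(y_i+e^b\theta)
-e^{-\alpha a}U_i(y_i+e^a\theta)\big|^2d\theta
\le(b-a)\,\omega(x_i,e^br_i).
\]
Now let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Every limit in Lemma~\ref{limit} vanishes at $0$. If $n=1$ this contradicts
(a), so $Z$ is empty.

Let $n=2$, and suppose that $x_i\to z$ in $Z$ with $r_i=|x_i-z|>0$. By
Lemmas~\ref{omega} and~\ref{limit}(b), a limit $U$ of $u_{z,r_i}$ is
homogeneous about $0$. It vanishes at a limit point of the unit vectors
$(x_i-z)/r_i$, hence on a ray. This contradicts (a), so $Z$ is discrete.

Let $n\ge3$ and $\sigma\in(0,1)$. We claim that there is an integer $k\ge1$
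such that every set $E\subset Z$ satisfying
\begin{equation}\label{good}
\operatorname{diam}E\le r\le1/k,\qquad\omega(\cdot,kr)\le1/k\ \text{ on }E
\end{equation}
for some $r>0$ lies within distance $\sigma r$ of an $(n-2)$-dimensional
affine subspace.

If not, choose a counterexample $(E_k,r_k)$ for each $k$, and a point
$z_k\in E_k$. Along a subsequence, $u_{z_k,r_k}\to U$ as in Lemma~\ref{limit},
and the sets $F_k=(E_k-z_k)/r_k\subset\overline{B_1}$ converge in Hausdorff
distance to a compact set $F$. By (b), $U$ is homogeneous about every point of
$F$. By Lemma~\ref{cone}, it vanishes on the affine hull $A$ of $F$, so
$\dim A\le n-2$ by (a). But $F_k$ lies within distance $\sigma$ of $A$ for
large $k$. This contradiction proves the claim.

Given $s>n-2$, we now show that $\mathcal H^s(Z)=0$. By the claim, a grid of
cubes of diameter $\sigma r$ cuts any set satisfying \eqref{good} into at most
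$C_n\sigma^{2-n}$ nonempty pieces, where $C_n$ depends only on $n$. Each piece
satisfies \eqref{good} with $\sigma r$ in place of $r$, because $\omega$ is
nondecreasing in the radius. After $j$ repetitions, the $s$-th powers of the
diameters of the pieces add up to at most $(C_n\sigma^{s+2-n})^jr^s$. Choose
$\sigma$ so that $C_n\sigma^{s+2-n}<1$. Then $\mathcal H^s(E)=0$ for every $E$
satisfying \eqref{good}.

By Lemma~\ref{omega}, $Z$ is the union over $N\in\mathbb N$ of the sets
$\{z\in Z:\omega(z,1/N)\le1/k\}$. Each of these is a finite union of sets
satisfying \eqref{good} with $r=1/(kN)$. Hence $\mathcal H^s(Z)=0$.
\end{proof}

\end{document}
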